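\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\cost}{cost}

\title{The size of slow graphs in graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $K_r$-bootstrap percolation a graph grows in steps, gaining at each step every edge that completes a copy of $K_r$. Gunderson, Koch and Przykucki asked how few vertices and edges a minimal graph can have if it adds a given edge at time $t$.

We answer this question up to absolute constant factors for all $r\geq5$ and $t\geq1$: the minima are $\Theta(\sqrt t+r)$ vertices and $\Theta(r\sqrt t+r^2)$ edges, and one graph attains both. Thus $m$ edges can keep the process running for $\Theta(m^2)$ steps, whereas earlier constructions run for $O(m)$ steps. We also show that for every $r\geq5$ there are $n$-vertex graphs of bounded degree which percolate, but only after $\Theta(n^2)$ steps.
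\end{abstract}

\section{Introduction}\label{sec:intro}

Graph bootstrap percolation is a monotone cellular automaton whose cells are the edges of a complete graph. It originates in the work of Bollob\'as \cite{Bol} on weak saturation. Fix $r\geq3$ and a graph $G$. Starting from $G_0=G$, put
\begin{equation}\label{eq:process}
G_{t+1}=G_t\cup\{uv:\text{the common neighbourhood of $u$ and $v$ in $G_t$ contains a }K_{r-2}\}.
\end{equation}
The \emph{running time} $T_r(G)$ is the least $t$ with $G_{t+1}=G_t$, and the graph $\cl G$ reached at that time is the \emph{closure} of $G$. We call $G$ \emph{closed} if $\cl G=G$, and say that $G$ \emph{percolates} if $\cl G$ is complete.

Alon \cite{Alon}, Frankl \cite{Frankl} and Kalai \cite{Kalai} proved that the least number of edges in a percolating graph on $n$ vertices is $(r-2)n-\binom{r-1}2$. The study of random initial graphs was begun by Balogh, Bollob\'as and Morris \cite{BBM}, and the sharp threshold for $r\geq5$ was found by Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP}.

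Gunderson, Koch and Przykucki \cite{GKP} studied the time that a random graph takes to percolate. Their argument rests on \emph{minimal graphs adding an edge $e$}, that is, graphs whose closure contains $e$ while the closure of every proper subgraph does not. They found the largest minimal graphs that add $e$ at time $t$; these have $(\binom r2-1)^t$ edges. They then asked \cite[Problem 6.2]{GKP} how small such graphs can be, both in their number of vertices and in their number of edges.

The question about vertices is equivalent to finding the maximum running time $M_r(n)$ over all graphs on $n$ vertices. Bollob\'as, Przykucki, Riordan and Sahasrabudhe \cite{BPRS} and Matzke \cite{Matzke} showed that $M_4(n)=n-3$ and that $M_r(n)$ is superlinear for $r\geq5$. It was conjectured in \cite{BPRS} that $M_r(n)=o(n^2)$. Balogh, Kronenberg, Pokrovskiy and Szab\'o \cite{BKPS} disproved this for $r\geq6$ and showed that $M_5(n)\geq n^{2-o(1)}$. The case $r=5$ is recorded as open in \cite{LSZ}. Fabian, Morris and Szab\'o \cite{FMS,FMSsurvey} extended these constructions to many graphs other than cliques.

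Much less is known about edges. The slow graphs just mentioned are built from chains of cliques in which each clique brings initial edges of its own. Their running time is therefore at most linear in their number of edges, and we know of no earlier superlinear example for any $r$. At the sparse extreme no such example exists: Dubin and Peled \cite{DP} recently proved that a percolating graph with exactly $(r-2)n-\binom{r-1}2$ edges runs for at most $n-r+1$ steps. Our main result shows that in general the running time can be quadratic in the number of edges.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $r\geq5$ and $t\geq1$, in the $K_r$-bootstrap process
\begin{enumerate}[(i)]
\item some minimal graph adding an edge at time $t$ has at most $C(\sqrt t+r)$ vertices and at most $C(r\sqrt t+r^2)$ edges, and
\item every graph adding an edge at time $t$ has at least $(\sqrt t+r)/2$ vertices and at least $(r\sqrt t+r^2)/6$ edges.
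\end{enumerate}
\end{theorem}

In particular, for every fixed $r\geq5$,
\begin{equation}\label{eq:edges}
\max\{T_r(G):|E(G)|\leq m\}=\Theta(m^2).
\end{equation}
The slow graphs can also be made to percolate, to have bounded degree, and to have barely more edges than percolation requires.

\begin{theorem}\label{thm:degree}
For every $r\geq5$ there are constants $c,\Delta,x_0>0$ such that the following holds whenever $x_0\leq x\leq n$. There is a percolating graph $G$ on $n$ vertices, with maximum degree at most $\Delta$ and at most $(r-2)n+x$ edges, such that $T_r(G)\geq cx^2$.
\end{theorem}

Taking $x=n$, we see that graphs of bounded degree are, up to a constant factor, as slow as any graphs at all. This includes $M_5(n)=\Theta(n^2)$. Taking $x\gg\sqrt n$, we see that the linear bound of Dubin and Peled fails once the number of edges exceeds the minimum by much more than $\sqrt n$.

It suffices to treat $r=5$. We again use a long chain of cliques, but the process now has to build the chain before running along it. The cliques of our chain are indexed by a product set, in such a way that the edges which must be present in advance form a bounded number of tensor powers of bipartite graphs. The main step, Theorem \ref{thm:powers}, says that a suitable tensor power of an \emph{arbitrary} bipartite graph can be produced exactly from a linear number of edges, provided that it has at most $n^{3/2}$ edges on sides of size at most $n$. The difficulty throughout is to avoid unintended copies of $K_5$ minus an edge.

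Several ingredients come from earlier work. Chains of cliques were used in \cite{BPRS,BKPS,Matzke}, and the connection between $K_5$ and Behrend's construction \cite{Behrend} is from \cite{BKPS}. Repeatedly replacing an edge by a clique minus that edge is the construction of \cite{GKP}; here the auxiliary vertices are shared between many cliques. Lemma \ref{lem:transpose} adapts the method by which Alon, Moitra and Sudakov \cite{AMS} decomposed dense graphs into large induced matchings.

Section \ref{sec:small} discusses $r\leq4$ and reduces the problem to $r=5$. In Section \ref{sec:adding} we show how to produce dense bipartite graphs from few edges. Section \ref{sec:upper} contains the proofs of Statement (i) of Theorem \ref{thm:main} and of Theorem \ref{thm:degree}. Statement (ii) is proved in Section \ref{sec:lower}, and Section \ref{sec:open} lists some open problems.

\section{Small cliques}\label{sec:small}

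For $r=3$ a minimal graph adding $e$ is a path between the ends of $e$, and a path of length $k$ needs $\lceil\log_2k\rceil$ steps. So the smallest minimal graph adding an edge at time $t$ has $2^{t-1}+1$ edges. For $r=4$ the identity $M_4(n)=n-3$ forces $\Omega(t)$ vertices and edges, and a chain of $t$ copies of $K_4$ attains this order. The size is thus exponential in $t$ for $r=3$ and linear for $r=4$. By Theorem \ref{thm:main}, it has order $\sqrt t$ for every larger $r$.

The next two lemmas show that we need only construct graphs for which $T_5$ is large.

\begin{lemma}\label{lem:minimal}
If $T_r(G)\geq t\geq1$, then $G$ contains a minimal graph adding some edge at time exactly $t$.
\end{lemma}

\begin{proof}
Let $F\subseteq G$ be inclusion-minimal with $T_r(F)\geq t$, and let $e$ be added at time $t$ in the process started from $F$. A proper subgraph of $F$ which added $e$ would do so at time at least $t$, contrary to the choice of $F$.
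\end{proof}

\begin{lemma}\label{lem:cone}
Let $r\geq5$ and let $G'$ be obtained from $G$ by adding $r-5$ vertices, joined to each other and to all of $G$. Then $T_r(G')=T_5(G)$.
\end{lemma}

\begin{proof}
Two vertices of $G$ have a $K_{r-2}$ in their common neighbourhood in $G'$ if and only if they have a triangle in their common neighbourhood in $G$. By induction, the two processes add the same edges at every step.
\end{proof}

\section{Adding a bipartite graph using few edges}\label{sec:adding}

We write $K_r^-$ for $K_r$ minus an edge. The two ends of the missing edge are its \emph{tips}, and the other $r-2$ vertices form its \emph{centre}. Our first lemma allows us to replace part of a graph by anything that produces it.

\begin{lemma}\label{lem:sub}
Let $r\geq5$, let $H,W_1,\dots,W_s$ be graphs, and put $S_i=V(W_i)\cap V(H)$. Suppose that the sets $V(W_i)\setminus S_i$ are pairwise disjoint and that, for each $i$, the graphs $H$, $\cl H$ and $\cl{W_i}$ induce the same triangle-free graph on $S_i$. Let $G$ be obtained from $H$ by deleting the edges inside the sets $S_i$ and then adding all the $W_i$. Then
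\[
\cl G=\cl H\cup\bigcup_i\cl{W_i}\qquad\text{and}\qquad T_r(G)\geq T_r(H).
\]
\end{lemma}

\begin{proof}
Let $H^+=H\cup\bigcup_i\cl{W_i}$, and call the vertices of $V(W_i)\setminus S_i$ \emph{private} to $W_i$. We show by induction that $(H^+)_t=H_t\cup\bigcup_i\cl{W_i}$.

Consider a copy of $K_r^-$ in the latter graph. If it has no private vertex, then it lies in $H_t$. Suppose that it has a vertex $w$ private to $W_i$. All neighbours of $w$ are in $V(W_i)$. If $w$ is a tip, then the centre lies in $V(W_i)$; it contains a triangle, so it is not contained in $S_i$. Hence in either case the centre contains a vertex private to $W_i$, and the whole copy lies in $V(W_i)$. The graph induced there is $\cl{W_i}$, which is closed, so the copy adds no new edge. This completes the induction.

Since $G\subseteq H^+\subseteq\cl G$, the graphs $G$ and $H^+$ have the same closure, and $G_t\subseteq(H^+)_t$ for all $t$. An edge added in the last step of the process on $H$ lies in no $\cl{W_i}$, so the process on $G$ adds it no earlier.
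\end{proof}

From now on $r=5$, unless stated otherwise. A \emph{relation} is a bipartite graph without isolated vertices, with a left side $U$ and a right side $V$. We identify it with its edge set $R\subseteq U\times V$. Interchanging the sides gives $R^{\mathsf T}$. The product $R\times R'$ has sides $U\times U'$ and $V\times V'$, and one edge for each pair in $R\times R'$. Powers $R^b$ refer to this product. We write $I(S)$ for the perfect matching between two copies of a set $S$, and $K(S,S')$ for the complete bipartite graph. The symbol $\bullet$ denotes a one-point set.

Define $\cost(R)$ to be the least number of edges in a graph $W$ with $V(W)\supseteq U\cup V$ such that $\cl W$ induces \emph{exactly} $R$ on $U\cup V$. Bipartite graphs are closed, so $\cost(R)\leq|R|$. It is immediate that the cost does not increase on passing to an induced subgraph, and that it is subadditive under vertex-disjoint unions.

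\subsection{Gadgets}

Let $\Omega$ be a finite set and let $f_i:\Omega\to V_i$, $1\leq i\leq5$, be surjections onto disjoint sets, which we call \emph{parts}. For $\omega\in\Omega$, the \emph{block} $Q(\omega)$ is the clique on $f_1(\omega),\dots,f_5(\omega)$. The union of the blocks is a $5$-partite graph, and we write $R_{ij}$ for the relation that it induces between $V_i$ and $V_j$. We call this structure a \emph{gadget} if
\begin{enumerate}[(G1)]
\item the values of any three of the maps determine $\omega$, and
\item every $K_4$ in the union of the blocks lies in a block.
\end{enumerate}
Note that (G2) is automatic for a $K_4$ which meets a part $V_i$ with $f_i$ injective, since a vertex of such a part lies in only one block.

The product of two gadgets is defined on $\Omega\times\Omega'$ by the maps $f_i\times f_i'$. Its relations are $R_{ij}\times R_{ij}'$. It is again a gadget, because both conditions can be checked in each factor separately.

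A \emph{network} is a union of gadgets, some of which may have parts in common, such that
\begin{enumerate}[(N1)]
\item two gadgets share at most two parts, and if they share two then they have the same relation between them, and
\item any four parts which are pairwise joined by edges belong to one gadget.
\end{enumerate}
A single gadget is a network.

\begin{lemma}\label{lem:network}
Every copy of $K_5^-$ in a network lies in a block. In particular, networks are closed.
\end{lemma}

\begin{proof}
By (N2), (N1) and (G2), every $K_4$ lies in a block. A copy of $K_5^-$ consists of two copies of $K_4$ sharing a triangle. The two blocks containing them belong to the same gadget by (N1), and are equal by (G1).
\end{proof}

\begin{lemma}\label{lem:nine}
For every gadget and every $b\geq1$,
\[
\cost(R_{12}^b)\leq\sum_{i<j,\ (i,j)\neq(1,2)}\cost(R_{ij}^b).
\]
\end{lemma}

\begin{proof}
Passing to the $b$th power of the gadget, we may assume that $b=1$. Let $H$ be the union of the nine relations on the right. Each block lacks exactly one edge in $H$, so by Lemma \ref{lem:network} we have $\cl H=H\cup R_{12}$. Now use Lemma \ref{lem:sub} to replace each of the nine relations by a graph attaining its cost.
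\end{proof}

We use Lemma \ref{lem:nine} with products of three basic gadgets. In their descriptions $j$ and $k$ denote distinct elements of $\{3,4,5\}$.

\medskip\noindent\emph{The gadget $\cA(R)$.} Let $R$ be a relation with sides $U,V$, and let $\Omega=R^3$. The maps $f_1$ and $f_2$ record the three left ends and the three right ends. For $i=1,2,3$, the map $f_{2+i}$ omits the $i$th edge and records the other two.

Any three of the maps include either $f_1,f_2$ or two of $f_3,f_4,f_5$, which gives (G1). For (G2), fix a $K_4$ and a coordinate $i$. Two parts record the $i$th edge in full, so some vertex of the $K_4$ does. The other three vertices are adjacent to it, and so they agree with that edge in coordinate $i$. The three edges found in this way give the required block.

Let $R^\circ$ be the relation with sides $U$ and $R$ which joins every edge of $R$ to its left end, and put
\begin{equation}\label{eq:D}
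D(R)=R^\circ\times R^\circ\times K(U,\bullet).
\end{equation}
This relation has sides of sizes $|U|^3$ and $|R|^2$, and it has $|R|^2|U|$ edges. In $\cA(R)$ we have
\begin{equation}\label{eq:A}
R_{12}=R^3,\qquad R_{1j}\cong D(R),\qquad R_{2j}\cong D(R^{\mathsf T}),\qquad R_{jk}\cong I(R)\times K(R,R).
\end{equation}

\noindent\emph{The gadget $\cB(S)$.} Let $\Omega=S^3$, let $f_1$ and $f_2$ be the identity, and let $f_{2+i}$ be the $i$th coordinate. Condition (G1) is clear, and (G2) holds since two of the maps are injective. Here
\begin{equation}\label{eq:B}
R_{12}=I(S)^3,\qquad|V_j|=|S|,\qquad|R_{1j}|=|R_{2j}|=|S|^3,\qquad|R_{jk}|=|S|^2.
\end{equation}

\noindent\emph{The gadget $\cC(P)$.} We use the following result of Ruzsa and Szemer\'edi \cite{RS}, based on \cite{Behrend}: for every $s$ there is a tripartite graph on $s^{1/2+o(1)}$ vertices which is the union of $s$ edge-disjoint triangles and contains no other triangle.

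Let $\Omega=P^3$ index the triangles of such a graph. Let $f_1$ be constant, let $f_2$ be the identity, and let $f_3,f_4,f_5$ give the vertices of the triangle. Edge-disjointness gives (G1). A $K_4$ which misses $V_2$ contains a triangle of the tripartite graph, which gives (G2). Here
\begin{equation}\label{eq:C}
R_{12}=K(\bullet,P)^3,\qquad|V_j|=|R_{1j}|\leq|P|^{3/2+o(1)},\qquad|R_{2j}|=|R_{jk}|=|P|^3.
\end{equation}

\subsection{Giving a vertex many neighbours}

Repeated use of $\cA$ reduces the degrees on one side of a relation to a small power of their original size, but not to a constant. The remaining reduction uses a structure along which a vertex with boundedly many initial neighbours keeps acquiring new ones.

\begin{lemma}\label{lem:F}
For every $k\geq4$ there is a constant $C_k$ such that, for every $q\geq1$, there is a properly $k$-coloured graph $F$ of maximum degree at most $C_k$ with the following properties.
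\begin{enumerate}[(a)]
\item The edge set of $F$ is the disjoint union of the edge sets of $k$-cliques $Q_1,\dots,Q_{kq}$, and every clique of $F$ with at least three vertices lies in one of these.
\item The vertices of $F$ are at most $C_k$ \emph{starting} vertices, together with vertices $w_1,\dots,w_{kq}$, of which there are $q$ of each colour. The clique $Q_i$ consists of $w_i$ and of vertices which are either starting vertices or of the form $w_h$ with $h<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with $8k^5$ isolated starting vertices of each colour. In each of $q$ rounds, go through the colours in turn. For each colour add a new vertex of that colour, and form a clique from it and one existing vertex of every other colour. Choose the existing vertices so that each lies in fewer than $2k$ of the previous cliques, and so that their pairwise distances are at least $3$.

This is always possible. During round $i$ there are at most $ki$ cliques, so at most $i/2$ vertices of a given colour lie in $2k$ of them. There are at least $8k^5+i-1$ vertices of that colour. All degrees are less than $2k^2$, so the distance condition excludes at most $7k^5$ vertices.

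The distance condition ensures that the cliques are edge-disjoint and that every triangle lies in one of them. Two triangles sharing an edge then lie in the same $Q_i$, which gives (a).
\end{proof}

\begin{lemma}\label{lem:window}
There is an absolute constant $C$ with the following property. Let $S_1,S_2,S_3,P_1,P_2,P_3$ be sets of size at least $\mu$, let $U$ be their product, and let $q\geq1$. Then
\[
\cost\bigl(I(S_1\times S_2\times S_3)\times K(P_1\times P_2\times P_3,[q])\bigr)\leq C|U|(1+q/\mu).
\]
\end{lemma}

\begin{proof}
Index the six coordinates of $U$ by the pairs in $\{1,2,3,4\}$, so that $S_i$ corresponds to $\{i,4\}$. For $1\leq i\leq4$ let $g_i$ be the projection of $U$ onto the three coordinates whose pair contains $i$.

The maps $g_1,\dots,g_4$ and the identity form a gadget on $U$. Indeed, any three of the $g_i$ see all six coordinates, which gives (G1). Four pairwise adjacent vertices in the ranges of $g_1,\dots,g_4$ agree on their common coordinates, so they come from a point of $U$. This gives (G2). The relation between the ranges of two of the $g_i$ has at most $|U|/\mu$ edges, since one coordinate is seen by neither map.

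Take $F$ from Lemma \ref{lem:F} with $k=4$. For each non-isolated vertex $w$ of $F$, of colour $i$ say, let $V_w$ be a new copy of the range of $g_i$. For each clique $Q_h$ of $F$, place the gadget on the parts $U$ and $V_w$, $w\in Q_h$. By Lemma \ref{lem:F}(a) the result $H$ is a network, so it is closed.

Let $W\subseteq H$ consist of all edges missing $U$, together with the edges between $U$ and $V_w$ for the starting vertices $w$. Then $W$ has at most $24q|U|/\mu+C_4|U|$ edges. By Lemma \ref{lem:F}(b) and induction on $h$, the blocks over $Q_h$ add all edges of $H$ between $U$ and $V_{w_h}$. Hence $\cl W=H$. Finally, $H$ induces the required relation on the union of $U$ and the $q$ parts $V_{w_h}$ with $w_h$ of colour $4$.
\end{proof}

\subsection{Powers of a relation}

We can now prove the main result of this section. No structure is assumed of $R$.

\begin{theorem}\label{thm:powers}
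There are absolute constants $b_0$ and $C$ such that the following holds. If $R$ is a relation whose sides have size at most $M$, and $|R|\leq M^{3/2}$, then
\[
\cost(R^b)\leq CM^b
\]
for every positive multiple $b$ of $b_0$.
\end{theorem}

\begin{proof}
Call $R$ an \emph{$(M,w)$-relation} if its sides have size at most $M$ and $|R|\leq M^w$. Call $w$ \emph{good} if there are $b$ and $C$ such that $\cost(R^b)\leq CM^b$ for all $M$ and all $(M,w)$-relations $R$. The same inequality then holds for every multiple of $b$, since $R^k$ is an $(M^k,w)$-relation.

Every $w\leq1$ is good, and $(8/9)^4\cdot3/2<1$. So it suffices to prove that if $1<w\leq3/2$ and $8w/9$ is good, with exponent $b$ say, then $w$ is good. We show that
\begin{equation}\label{eq:goal}
\cost(R^{243b})=O(M^{243b})
\end{equation}
for every $(M,w)$-relation $R$. Let $U$ be the left side of $R$, and put
\[
R_0=R,\qquad R_{i+1}=D(R_i),\qquad M_i=M^{3^i},\qquad X_i=I(R_i)\times K(R_i,R_i).
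\]
Since $2w\leq3$ and $2w+1\leq3w$, induction shows that $R_i$ is an $(M_i,w)$-relation. For $i\geq1$ its right side has size $|R_{i-1}|^2\leq M_i^{2w/3}$. For $0\leq i\leq3$ write $b_i=3^{4-i}b$, so that $M_{i+1}^{b_i}=M^{243b}$. Lemma \ref{lem:nine} and \eqref{eq:A} give
\begin{equation}\label{eq:rec}
\cost(R_i^{3b_i})\leq3\cost(R_{i+1}^{b_i})+3\cost\bigl(D(R_i^{\mathsf T})^{b_i}\bigr)+3\cost(X_i^{b_i}).
\end{equation}
We bound three kinds of terms.

\medskip\noindent\emph{The relations $X_i$.} Let $\rho=|R_i|\leq M_i^w$. The gadget $\cB(R_i)\times\cA(K(R_i,R_i))$ has $R_{12}\cong X_i^3$. By \eqref{eq:A} and \eqref{eq:B}, its parts have size at most $\rho^6\leq M_{i+2}$, and each of its other nine relations has $\rho^8\leq M_{i+2}^{8w/9}$ edges. As $b_i/3$ is a multiple of $b$, Lemma \ref{lem:nine} and the goodness of $8w/9$ give $\cost(X_i^{b_i})=O(M^{243b})$.

\medskip\noindent\emph{The relations $D(R_i^{\mathsf T})$ for $i\geq1$.} Their sides have size at most $M_{i+1}$, and they have at most $M_i^{2w}M_i^{2w/3}=M_{i+1}^{8w/9}$ edges. Hence the second term of \eqref{eq:rec} is $O(M^{243b})$ for $i=1,2,3$.

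\medskip\noindent\emph{The relation $R_4$.} The operation $R\mapsto R^\circ$ commutes with products, it fixes $R^\circ$ and $I(U)$, and it sends $K(U,\bullet)$ to $I(U)$. By \eqref{eq:D} we therefore have $R_{i+1}^\circ\cong(R_i^\circ)^2\times I(U)^{3^i}$. It follows that $R_3^\circ\cong(R^\circ)^8\times I(U)^{19}$ and
\[
R_4\cong(R^\circ)^{16}\times I(U^{38})\times K(U^{27},\bullet).
\]
The first factor is a disjoint union of $|U|^{16}$ stars with $|R|^{16}$ leaves in all. A star with $q$ leaves contributes a copy of $I(U^{38})\times K(U^{27},[q])$. By Lemma \ref{lem:window} with $\mu=|U|^9$, this copy has cost $O(|U|^{65}+q|U|^{56})$. Summing over the stars,
\[
\cost(R_4)=O\bigl(|U|^{81}+|R|^{16}|U|^{56}\bigr)=O(M^{81}+M^{24+56})=O(M^{81}).
\]
Since $D$ commutes with products, applying this bound to $R^{3b}$ in place of $R$ gives $\cost(R_4^{b_3})=O(M^{243b})$.

\medskip
Using \eqref{eq:rec} for $i=3,2,1$ we obtain $\cost(D(R)^{81b})=O(M^{243b})$. The same bound holds for $R^{\mathsf T}$, which is also an $(M,w)$-relation. Now \eqref{eq:rec} with $i=0$ gives \eqref{eq:goal}.
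\end{proof}

\section{Upper bound on the size of slow graphs}\label{sec:upper}

Both of our upper bounds follow from the next theorem.

\begin{theorem}\label{thm:five}
There is a constant $c>0$ such that for every sufficiently large $m$ some graph $G$ with at most $m$ edges has $T_5(G)\geq cm^2$.
\end{theorem}

We construct a network in which a signal passes through a quadratic number of blocks, and then produce the remaining edges of these blocks by means of Section \ref{sec:adding}. The signal is an edge whose ends hold the two rows of a $2\times2$ matrix. A block passes it on to the edge whose ends hold the two columns.

\subsection{A long cycle of blocks}

Fix $L$ with $2L+1=5^{24}$. Let $d$ be a large integer, and put $Z=\{-L,\dots,L\}^d$ and $N=|Z|=5^{24d}$.

\begin{lemma}\label{lem:transpose}
If $d$ is large enough, then there are a set $\Omega_0$ of $2\times2$ matrices with entries in $Z$ and a map $y$ on $\Omega_0$ such that
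\begin{enumerate}[(a)]
\item $|\Omega_0|\geq N^4/2$, and $y$ takes at most $N^{25/24}$ values;
\item the first row, the second row, the first column, the second column and $y$ form a gadget on $\Omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_0$ consist of the matrices in which any two entries $z,z'$ in different positions satisfy $|z\cdot z'|\leq4L^2\sqrt d$. For independent uniform elements of $Z$, the inner product has mean $0$ and variance at most $dL^4$. By Chebyshev's inequality each of the six conditions fails with probability at most $1/16$. Hence $|\Omega_0|\geq N^4/2$.

Let $\Lambda=\lceil96L^2\sqrt d\rceil$, and call a nonzero $v\in\ZZ^d$ \emph{short} if $|v|^2\leq\Lambda$. A short vector has $\ell_1$-norm at most $\Lambda$, so there are at most $(2d+1)^\Lambda$ of them. Choose a prime $p$ with $(2d+1)^\Lambda<p\leq2(2d+1)^\Lambda$, and note that $p=e^{o(d)}$. A uniformly random homomorphism $\ZZ^d\to\ZZ_p$ vanishes on a given short vector with probability $1/p$. Hence some homomorphism $h:\ZZ^d\to\ZZ_p$ vanishes on no short vector.

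For $\omega=(z_{ij})\in\Omega_0$ let $s(\omega)=\sum_{i,j}z_{ij}$. Let $y(\omega)$ record $s(\omega)$ and, for each of the four positions $(i,j)$, the triple
\begin{equation}\label{eq:triple}
\bigl(h(z_{ij}),\ |z_{ij}|^2,\ z_{ij}\cdot s(\omega)\bigr).
\end{equation}
The sum takes at most $(8L+1)^d\leq4^dN$ values, and the triples take $e^{o(d)}$ values. So $y$ takes at most $5^dN=N^{25/24}$ values, which proves (a).

Any three of the four rows and columns include both rows or both columns. Any two of them cover at least three entries, and then $s(\omega)$ determines the fourth. This proves (G1).

For (G2), consider a $K_4$. It contains both rows or both columns, and by symmetry we may assume that it contains both rows. They are adjacent, so they form a matrix $\omega=(z_{ij})\in\Omega_0$. A column adjacent to both rows is the corresponding column of $\omega$. It remains to show that if $y(\omega')$ is adjacent to both rows of $\omega$, where $\omega'=(z'_{ij})\in\Omega_0$, then $y(\omega')=y(\omega)$.

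Write $s=s(\omega)$ and $s'=s(\omega')$. Each row of $\omega$ is the corresponding row of some matrix on which $y$ takes the value $y(\omega')$. By \eqref{eq:triple}, for all $i,j$,
\begin{equation}\label{eq:agree}
h(z_{ij})=h(z_{ij}'),\qquad|z_{ij}|^2=|z_{ij}'|^2,\qquad z_{ij}\cdot s'=z_{ij}'\cdot s'.
\end{equation}
Summing the last identity gives $s\cdot s'=|s'|^2$, and so $|s-s'|^2=|s|^2-|s'|^2$. When the right-hand side is expanded, the squares cancel by \eqref{eq:agree}. What remains is $24$ inner products, each at most $4L^2\sqrt d$ in absolute value. Hence $|s-s'|^2\leq\Lambda$. Also $h(s-s')=0$ by \eqref{eq:agree}, and therefore $s=s'$. Now \eqref{eq:agree} says that $y(\omega)=y(\omega')$.
\end{proof}

Transposing back and forth only gives short cycles. To obtain a long one, we occasionally collect a whole matrix at one vertex, where an arbitrary permutation of $\Omega_0$ can be applied to it.

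A \emph{cell} is a pair of matrices from $\Omega_0$. We consider three \emph{layouts}, each dividing the eight entries of a cell into two halves. The \emph{row layout} separates the first rows from the second rows, and the \emph{column layout} does the same for columns. The \emph{split layout} separates the two matrices. Two halves from different layouts have exactly two entries in common.

For any two different layouts there is a gadget on $\Omega_0^2$ whose first four maps are the four halves. For the row and column layouts we take the square of the gadget of Lemma \ref{lem:transpose}. If one of the layouts is the split layout, we take the fifth map to be the identity. In this case (G1) holds because any three halves include both halves of one layout. For (G2) we need only consider four pairwise adjacent halves. Those of the first layout form a cell, and adjacency forces the other two to agree with this cell in every entry.

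A \emph{track} consists of eight cells, indexed by $\ZZ_8$. Let $b=9b_0$, with $b_0$ as in Theorem \ref{thm:powers}, and let $\Omega=\Omega_0^{16b}$ be the set of all values of $b$ tracks. Put
\[
n=N^{32b},\qquad\text{so that}\qquad|\Omega|\geq2^{-16b}n^2.
\]
For $\ell\in\ZZ_8$ we divide the entries of $\omega\in\Omega$ into two halves $\alpha_\ell(\omega)$ and $\alpha_\ell'(\omega)$, as follows. In each track, cell $\ell$ is divided by the split layout. The other cells are divided by the row layout if $\ell$ is even, and by the column layout if $\ell$ is odd. Let $A_\ell$ and $A_\ell'$ be the ranges of $\alpha_\ell$ and $\alpha_\ell'$.

Every cell has different layouts at $\ell$ and at $\ell+1$. Taking the product of the gadgets of all the cells, we obtain a gadget on $\Omega$ with maps
\begin{equation}\label{eq:untwisted}
\alpha_\ell,\quad\alpha_\ell',\quad\alpha_{\ell+1},\quad\alpha_{\ell+1}',\quad y_\ell.
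\end{equation}
Write $Y_\ell$ for the range of $y_\ell$. In each track, $y_\ell$ records cells $\ell$ and $\ell+1$ in full, and records the value of $y$ on each of the other twelve matrices.

For large $d$, the prime number theorem gives distinct primes $p_1,\dots,p_{16b}$ between $|\Omega_0|/2$ and $|\Omega_0|$. Let $\pi_i$ be a permutation of $\Omega_0$ with a cycle of length $p_i$. Let $\phi_\ell$ be the permutation of $\Omega$ which applies $\pi_i$ to the $i$th matrix whenever that matrix belongs to cell $\ell$ of its track, and which fixes all other matrices.

Each matrix moved by $\phi_\ell$ lies wholly in $\alpha_\ell$ or wholly in $\alpha_\ell'$. So $\alpha_\ell\circ\phi_\ell$ is $\alpha_\ell$ followed by a permutation of $A_\ell$, and likewise for $\alpha_\ell'$. Consequently the maps
\begin{equation}\label{eq:twisted}
\alpha_\ell,\quad\alpha_\ell',\quad\alpha_{\ell+1}\circ\phi_{\ell+1},\quad\alpha_{\ell+1}'\circ\phi_{\ell+1},\quad y_\ell
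\end{equation}
form a gadget isomorphic to \eqref{eq:untwisted}.

Let $H^*$ be the union of the eight gadgets \eqref{eq:twisted}, on the $24$ disjoint parts $A_\ell,A_\ell',Y_\ell$. We call
\[
e(\ell,\omega)=\{\alpha_\ell(\omega),\alpha_\ell'(\omega)\},\qquad(\ell,\omega)\in\ZZ_8\times\Omega,
\]
the \emph{signal} edges; they are all distinct. The other edges of $H^*$ form the \emph{scaffold}. Fix a signal edge $e_0$, to be chosen below, and let $H$ be the scaffold together with $e_0$.

\begin{lemma}\label{lem:slow}
We have $\cl H\subseteq H^*$, and $e_0$ can be chosen so that $T_5(H)\geq2^{-32b-2}n^2$.
\end{lemma}

\begin{proof}
Two of the eight gadgets share either no parts or two parts $A_\ell,A_\ell'$, between which both have exactly the signal edges. A set of pairwise joined parts either contains some $Y_\ell$, or involves at most two consecutive indices. In both cases it belongs to one gadget. Hence $H^*$ is a network. By Lemma \ref{lem:network} the process stays inside $H^*$, and adds an edge only when it is the last missing edge of a block.

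Define a permutation of $\ZZ_8\times\Omega$ by $\Phi(\ell,\omega)=(\ell+1,\phi_{\ell+1}(\omega))$. The block of $\omega$ in the $\ell$th gadget consists of eight scaffold edges and the two signal edges $e(\ell,\omega)$ and $e(\Phi(\ell,\omega))$. By induction, $H_t$ consists of the scaffold and the signal edges within distance $t$ of $e_0$ on its cycle under $\Phi$.

The map $\Phi^8$ applies $\pi_i$ to the $i$th matrix for every $i$. By the Chinese remainder theorem, $\Phi$ has a cycle of length at least $\prod_ip_i\geq2^{-16b}|\Omega|\geq2^{-32b}n^2$. Choose $e_0$ on this cycle.
\end{proof}

\subsection{Producing the scaffold}

The scaffold is the union of $64$ relations, each between two parts of $H^*$.

\begin{lemma}\label{lem:scaffold}
Each of the $64$ relations of the scaffold has cost $O(n)$.
\end{lemma}

\begin{proof}
The gadgets \eqref{eq:twisted} and \eqref{eq:untwisted} are isomorphic, so each relation is isomorphic to $R^b$, where $R$ is the corresponding relation for one track. We must show that $\cost(R^b)=O(N^{32b})$.

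Suppose first that neither side is a part $Y_\ell$. The sides of $R$ have size at most $N^{32}$, and an edge is determined by six entries of each of the eight cells. So $|R|\leq N^{48}$, and Theorem \ref{thm:powers} applies with $M=N^{32}$.

Suppose now that the right side is a part $Y_\ell$. Then $R$ may have more than $N^{48}$ edges, and we need two preliminary reductions. Let $R'$ be the factor of $R$ coming from the six cells other than $\ell$ and $\ell+1$. By Lemma \ref{lem:transpose}, its sides have sizes at most $N^{24}$ and $N^{12.5}$, and so $|R'|\leq N^{36.5}$. In the other two cells the right end holds all sixteen entries and the left end holds eight of them. Hence $R$ is an induced subgraph of
\[
\widetilde R=R'\times I(S)\times K(\bullet,P),\qquad\text{where }S=P=Z^8.
\]

The gadget $\cA(R')\times\cB(S)\times\cC(P)$ has $R_{12}\cong\widetilde R^3$. For large $d$ the last three parts of $\cC(P)$ have size at most $N^{13}$. From \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} we get the following upper bounds, given as exponents of $N$.
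\[
\begin{array}{c|cccccc}
&V_1&V_2&V_j&R_{1j}&R_{2j}&R_{jk}\\\hline
\cA(R')&72&37.5&73&97&85.5&109.5\\
\cB(S)&24&24&8&24&24&16\\
\cC(P)&0&24&13&13&24&24\\\hline
\text{product}&96&85.5&94&134&133.5&149.5
\end{array}
\]
All parts have size at most $N^{96}$, and $R_{1j}$ and $R_{2j}$ have at most $N^{144}$ edges. By Theorem \ref{thm:powers} with $M=N^{96}$, their powers with exponent $3b_0$ have cost $O(N^{288b_0})=O(n)$.

Each $R_{jk}$ has the form $I(R')\times R''$, where $R''$ is the product of $K(R',R')$, $K(S,S)$ and a relation of $\cC(P)$. The sides of $R''$ have size at most $N^{57.5}$, and $|R''|\leq N^{113}$. The gadget $\cB(R')\times\cA(R'')$ has $R_{12}\cong(I(R')\times R'')^3$, and the corresponding bounds for it are as follows.
\[
\begin{array}{c|cccc}
&V_1,V_2&V_j&R_{1j},R_{2j}&R_{jk}\\\hline
\cB(R')&109.5&36.5&109.5&73\\
\cA(R'')&172.5&226&283.5&339\\\hline
\text{product}&282&262.5&393&412
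\end{array}
\]
Now all parts have size at most $N^{288}$, and all nine relations have at most $N^{432}$ edges. By Theorem \ref{thm:powers} with $M=N^{288}$, their powers with exponent $b_0$ have cost $O(n)$.

Applying Lemma \ref{lem:nine} to the second gadget gives $\cost((I(R')\times R'')^{3b_0})=O(n)$. Applying it to the first then gives $\cost(R^b)\leq\cost(\widetilde R^{9b_0})=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Lemma \ref{lem:slow}, the process on $H$ adds only signal edges. So for each relation of the scaffold, both $H$ and $\cl H$ induce exactly that relation on the union of its sides. We may therefore use Lemma \ref{lem:sub} to replace each of these relations by a graph attaining its cost. By Lemmas \ref{lem:scaffold} and \ref{lem:slow}, the resulting graph $G$ has $O(n)$ edges and satisfies $T_5(G)\geq T_5(H)=\Omega(n^2)$. As $d$ varies, $n$ runs through a geometric progression, so the theorem follows for all large $m$.
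\end{proof}

\begin{proof}[Proof of Statement (i) of Theorem \ref{thm:main}]
By Theorem \ref{thm:five} there is a graph with $O(\sqrt t)$ edges whose $K_5$-process runs for at least $t$ steps. After deleting isolated vertices, it has $O(\sqrt t)$ vertices. Lemma \ref{lem:cone} turns it into a graph with $O(\sqrt t+r)$ vertices and $O(r\sqrt t+r^2)$ edges whose $K_r$-process runs for at least $t$ steps. Now apply Lemma \ref{lem:minimal}.
\end{proof}

\subsection{Bounded degree and percolation}

In this subsection $r\geq5$ is fixed, and implicit constants may depend on $r$.

\begin{lemma}\label{lem:bounded}
For every graph $G$ with $m\geq1$ edges there is a graph $G''$ with $O(m)$ vertices and maximum degree $O(1)$ such that $T_r(G'')\geq T_r(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ has no isolated vertices. Obtain $G'$ by replacing each edge $uv$ by a copy of $K_r^-$ with tips $u,v$ and a new centre $x_{uv}^1,\dots,x_{uv}^{r-2}$. By Lemma \ref{lem:sub} we have $T_r(G')\geq T_r(G)$, and $\cl{G'}$ is the union of $\cl G$ and the $m$ completed cliques. Hence, for every vertex $u$ of $G$ and every $i\leq r-2$, the set
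\[
S_{u,i}=\{u\}\cup\{x_{uv}^i:uv\in E(G)\}
\]
induces the same star in $G'$ and in $\cl{G'}$.

Take $F$ from Lemma \ref{lem:F} with $k=r-1$ and $q=\deg_G(u)$. Identify its $q$ non-starting vertices of one colour with the leaves of this star, and let its other vertices be new. Let $W_{u,i}$ be $F$ together with the edges from $u$ to the starting vertices.

By Lemma \ref{lem:F}(b), the process on $W_{u,i}$ joins $u$ to all of $F$. The resulting graph is closed. Indeed, a copy of $K_r^-$ in it yields two cliques of $F$, each with at least three vertices, which have an edge in common and cover the copy apart from $u$. By Lemma \ref{lem:F}(a) they lie in the same $Q_h$, so the tips are adjacent. Thus $\cl{W_{u,i}}$ induces exactly the star on $S_{u,i}$.

Use Lemma \ref{lem:sub} to replace every star by the corresponding $W_{u,i}$, and call the result $G''$. Each $W_{u,i}$ has bounded degree and $O(\deg_G(u))$ vertices. Every vertex lies in at most $r-2$ of these graphs, and the edges kept from $G'$ form disjoint copies of $K_{r-2}$. So $G''$ has the required properties.
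\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $\delta>0$ be small in terms of $r$, and let $x_0$ be large. By \eqref{eq:edges} and Lemma \ref{lem:bounded} there is a graph $H$ of bounded degree, with at most $\delta x$ vertices and at most $\delta x$ edges, such that $T=T_r(H)=\Omega(x^2)$. Let $ab$ be an edge added at time $T$. We attach to $H$ a structure which is inert until $ab$ appears.

Add vertices $x_1,\dots,x_{r-2}$ and $z_1,\dots,z_s$, with $s$ chosen so that there are $n$ vertices in all. Add the following edges.
\begin{itemize}
\item Join all pairs in $Q=\{a,b,x_1,\dots,x_{r-2}\}$ except $ab$ and $x_1x_2$.
\item For $i\leq2r-5$, join $z_i$ to $x_1,\dots,x_{r-2}$.
\item For $i>2r-5$, join $z_i$ to $z_{i-1},z_{i-3},\dots,z_{i-(2r-5)}$.
\item Join each vertex of $H$ to $r-2$ vertices $z_i$ with $i$ even and $i>2r-5$, using each $z_i$ at most once.
\end{itemize}
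There are enough vertices $z_i$ because $\delta$ is small and $x\leq n$. The resulting graph $G$ has bounded degree, and at most $(r-2)n+\binom r2+\delta x\leq(r-2)n+x$ edges.

Let $t<T$, and consider a clique of $H_t\cup G$ which contains a new vertex. The $z_i$ span a bipartite graph, and the neighbours among them of any vertex outside them form an independent set. It follows that the clique either has at most two vertices, or lies in $Q$, or lies in $\{z_i,x_1,\dots,x_{r-2}\}$ for some $i$. As $ab$ and $x_1x_2$ are absent, it has at most $r-2$ vertices. Hence no copy of $K_r^-$ contains a new vertex. By induction, the first $T$ steps of the processes on $G$ and on $H$ add the same edges, so $T_r(G)\geq T$.

Once $ab$ has been added, $Q$ becomes a clique. A vertex with $r-2$ neighbours in a clique is joined to all of that clique in the next step. So the clique absorbs $z_1,z_2,\dots,z_s$ in turn, and then all vertices of $H$. Thus $G$ percolates.
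\end{proof}

\section{Lower bound on the size of slow graphs}\label{sec:lower}

\begin{proof}[Proof of Statement (ii) of Theorem \ref{thm:main}]
Suppose that $G$ adds an edge at time $t\geq1$. Let $k$ be the number of vertices which gain an edge during the process. Every step up to time $t$ adds an edge between two of them, so $k\geq\sqrt{2t}$. When a vertex first gains an edge, it is a tip of a copy of $K_r^-$, so its degree in $G$ is at least $r-2$. Moreover, $G$ itself contains a copy of $K_r^-$. Therefore
\[
|V(G)|\geq\max\{\sqrt{2t},r\}\qquad\text{and}\qquad|E(G)|\geq\max\Bigl\{(r-2)\sqrt{t/2},\ \binom r2-1\Bigr\}.
\]
For $r\geq5$ we have $(r-2)/\sqrt2\geq r/3$ and $\binom r2-1\geq r^2/3$. Bounding each maximum below by the average completes the proof.
\end{proof}

\section{Open problems}\label{sec:questions}\label{sec:open}

Theorem \ref{thm:main} leaves a constant factor undetermined, and the constant in our upper bound is very large.

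\begin{problem}
For fixed $r\geq5$, does $m^{-2}\max\{T_r(G):|E(G)|\leq m\}$ converge as $m\to\infty$? If so, what is the limit?
\end{problem}

Theorem \ref{thm:degree} and the theorem of Dubin and Peled describe the two ends of a trade-off between the size of a percolating graph and its running time. We have no matching upper bound in between.

\begin{problem}
Let $G$ be a percolating graph with $n$ vertices and $(r-2)n-\binom{r-1}2+x$ edges. Is it true that $T_r(G)=O(n+x^2)$?
\end{problem}

Finally, our proofs use the structure of cliques throughout.

\begin{problem}
For which graphs $H$ is the maximum running time of $H$-bootstrap percolation attained, up to a constant factor, by initial graphs of bounded degree?
\end{problem}

\end{document}
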